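\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]

\let\kappa=\varkappa
\let\phi=\varphi
\newcommand{\E}{\mathcal{E}}
\newcommand{\TE}{\mathcal{T}^*\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Higher symmetries of cotangent coverings for multi-dimensional
quasilinear equations: a classification in all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all higher local symmetries of the cotangent coverings of nonlinear
equations $f^{ij}(\nabla u)\,u_{ij}=0$, $\det f\ne0$, in $n\ge3$ independent
variables. They have order three and exist exactly for two explicit families of
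equations. Their number is $0$, $1$ or $7$ for $n=3$; $0$, $1$ or $10$ for
$n=4$; and $0$ or $1$ for $n\ge5$. For $n=3$ the number $7$ characterizes
Lax-integrability. This proves a conjecture of Baran, Krasil'shchik, Morozov and
Voj\v{c}\'ak, and shows that a single higher symmetry does not imply
integrability.
\end{abstract}

\section{Introduction}
For partial differential equations in two independent variables, higher local
symmetries are a standard sign of integrability. With three or more variables a
nonlinear equation is expected, as a rule, to have none,
cf.~\cite[\S6]{Vinogradov}. For nonlinear Poisson equations this is proved
in~\cite{BGG}.

Exceptions were discovered by Baran, Krasil'shchik, Morozov and
Voj\v{c}\'ak~\cite{BKMV}. They studied the cotangent coverings of five
Lax-integrable equations: the rdDym, Pavlov, Veronese web and universal
hierarchy equations and a four-dimensional version of the first one,
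\begin{gather}
u_{ty}=u_xu_{xy}-u_yu_{xx},\label{e1}\\
u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy},\label{e2}\\
u_tu_{xy}=\alpha u_xu_{ty}+(1-\alpha)u_yu_{tx},\qquad\alpha\ne0,1,\label{e3}\\
u_{yy}=u_yu_{tx}-u_xu_{ty},\label{e4}\\
u_{ty}=u_zu_{xy}-u_yu_{xz}.\label{e5}
\end{gather}
A computer calculation up to order three gave seven higher symmetries in each of
the first four cases and ten in the last. For the families
\begin{gather}
u_{ty}=u_xu_{xy}+\kappa u_yu_{xx},\label{f1}\\
u_{yy}=u_{tx}+\bigl(\tfrac12(\kappa+1)u_x^2+u_y\bigr)u_{xx}+\kappa u_xu_{xy},\label{f2}\\
u_tu_{xy}=\alpha u_xu_{ty}+\beta u_yu_{tx}\label{f3}
\end{gather}
they found no higher symmetries up to order five outside the Lax-integrable
cases $\kappa=-1$ and $\alpha+\beta=1$. They conjectured that in these families
higher symmetries go together with Lax-integrability.

All these equations have the form
\begin{equation}\label{main}
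\E\colon\qquad F=f^{ij}(u_1,\dots,u_n)\,u_{ij}=0,\qquad n\ge3,
\end{equation}
where $u_i=\partial u/\partial x^i$. We assume throughout that
$\det(f^{ij})\neq0$. The projective geometry of this class and its first-order
conservation laws were studied in~\cite{BFT}. Ferapontov and Moss identified its
linearly degenerate members with quadratic line complexes, listed the integrable
ones for $n=3$~\cite{FM}, and related linear degeneracy to first-order
characteristic conservation laws~\cite{FM2}. Cosymmetries of~\eqref{f3} were
recently computed in~\cite{K26}. We know of no earlier bound on the order of the
symmetries in question, even for~\eqref{e1}--\eqref{e5}.

Here we treat the whole class~\eqref{main}, in every dimension and with no
restriction on the order. In Section~\ref{s3} we prove that for a nonlinear
equation all higher symmetries of the cotangent covering come from third-order
cosymmetries of~$\E$ (Proposition~\ref{p1}). Section~\ref{s4} constructs such
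cosymmetries by a single formula and determines their possible symbols. In
Section~\ref{s5} we list all equations that have them and count them
(Proposition~\ref{p2}), obtain a criterion of Lax-integrability for $n=3$
(Proposition~\ref{p3}), and prove the conjecture (Proposition~\ref{p4}).

\section{Basics}
We use the language of~\cite{KV}. All functions are analytic and all
considerations are local. We complexify freely, which does not change the
dimensions of the spaces below. Repeated indices are summed.

Put $p_i=u_i$. For $\xi,\eta\in\C^n$ write
\[
f(\xi,\eta)=f^{ij}\xi_i\eta_j,\qquad H(\xi)=f(\xi,\xi),\qquad
\partial_\eta=\eta_k\,\partial/\partial p_k,\qquad f_\eta=\partial_\eta f .
\]
Orthogonality refers to $f$. The null cone $N=\{H=0\}$ is irreducible and spans
$\C^n$. The matrices $\eta_i\eta_j$, $\eta\in N$, span the hyperplane
$f^{ij}u_{ij}=0$. A regular function on $N\setminus0$ that is homogeneous of
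degree one is a linear form.

Let $D_i$ be the total derivatives, $\Box=f^{ij}D_iD_j$ and
$\omega^k=(\partial f^{ij}/\partial p_k)u_{ij}$. The linearization of $F$ and
its adjoint are
\[
\ell=\Box+\omega^kD_k,\qquad
\ell^*=\Box+(2D_jf^{jk}-\omega^k)D_k+(D_iD_jf^{ij}-D_k\omega^k).
\]
The third derivatives of $u$ cancel in the last bracket. A \emph{symmetry} of
$\E$ is a function on $\E$ annihilated by $\ell$, and a \emph{cosymmetry} is one
annihilated by $\ell^*$. The \emph{cotangent covering} $\TE$ is the system
$F=0$, $\ell^*(v)=0$, the Euler--Lagrange system of $vF$. Its symmetries are the
pairs $(\phi,\psi)$ of functions on $\TE$ such that
\begin{equation}\label{def}
\ell(\phi)=0,\qquad\ell^*(\psi)+B_v(\phi)=0.
\end{equation}
Here $B_v(\phi)$ is the variation of $\ell^*(v)$ under $\delta u=\phi$, so $B_v$
is an operator of order at most two. Symmetries of order greater than one are
called \emph{higher}. We denote by $d(\E)$ the dimension of the space of
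symmetries of $\TE$ modulo those of order at most one.

We may assume that $f^{11}\ne0$. As internal coordinates we take $x$ and those
$u_I$, $v_I$ that involve at most one differentiation in $x^1$. An operator
$\sum a_ID_I$ containing only such $I$ is called \emph{reduced}. The principal
symbol of a nonzero reduced operator does not vanish identically on $N$. The
$v$-linearization $\sum(\partial\chi/\partial v_I)D_I$ of a function $\chi$ is
reduced. Passing from $\chi$ to $D_j\chi$ multiplies it on the left by $D_j$,
modulo operators $A'\circ\ell^*$. The same holds for the $u$-linearization of a
function on $\E$, with $\ell$ in place of $\ell^*$.

Linear changes of $(x,u)$ preserve the class~\eqref{main} and act projectively
on $p$, see~\cite{BFT}. Two equations are \emph{equivalent} if they differ by
such a change and a factor in $F$. Their cotangent coverings are then
isomorphic, with $v$ multiplied by a function of~$p$. We call $\E$
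\emph{nonlinear} if it is not equivalent to an equation with constant
coefficients.

The equation is \emph{linearly degenerate} if $f_\xi(\xi,\xi)=0$ on $N$. We use
the following fact, valid for all $n\ge3$, see~\cite{FM} and the references
there: $\E$ is linearly degenerate if and only if, after multiplying $F$ by a
factor,
\begin{equation}\label{R}
f(\xi,\eta)=\R(\hat p\wedge\xi,\hat p\wedge\eta),\qquad\hat p=(p_0,p)=(1,p).
\end{equation}
Here $\xi,\eta$ have zero $0$th component and $\R$ is a constant symmetric form
on $\Lambda^2\C^{n+1}$, which defines the quadratic line complex. We choose $\R$
to satisfy the first Bianchi identity. Equivalences act linearly on $\hat p$ and
$\R$. \emph{Linearly degenerate equations will always be normalized as
in~\eqref{R}.} Then for all $\xi,\eta$
\begin{equation}\label{kil}
f_\xi(\xi,\xi)=0,\qquad f_\eta(\xi,\xi)=-2f_\xi(\xi,\eta).
\end{equation}
Call $\xi\in N$ \emph{regular} if $f_\zeta(\xi,\xi)\ne0$ for some
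$\zeta\perp\xi$. This is an invariant condition: it says that $\hat p\wedge\xi$
is not a singular line of the complex. Nonlinear equations fall into three
types:
\begin{itemize}
\item[I.] those that are not linearly degenerate;
\item[II.] linearly degenerate ones whose generic null vector is regular;
\item[III.] linearly degenerate ones without regular null vectors.
\end{itemize}
The next lemma shows that type III is the minimal hypersurface equation.

\begin{lemma}\label{l1}
For type \textup{III} there is a linear form $\mu$, depending on $p$, such that
\begin{equation}\label{mu}
f_\eta(\xi,\xi)=2\mu(\xi)f(\xi,\eta)-2\mu(\eta)H(\xi).
\end{equation}
Any point can be moved to $p=0$ by an equivalence so that, with $f_0=f|_{p=0}$
and a constant $\gamma\ne0$,
\[
H=f_0(\xi,\xi)+\gamma\bigl(f_0(p,\xi)^2-f_0(p,p)f_0(\xi,\xi)\bigr),\qquad
\mu|_{p=0}=0,\qquad\partial_\zeta\mu|_{p=0}=\gamma f_0(\cdot,\zeta).
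\]
\end{lemma}
\begin{proof}
For $\xi\in N\setminus0$ we have $f_\eta(\xi,\xi)=2\mu(\xi)f(\xi,\eta)$, where
$\mu$ is a regular function of degree one, hence linear. Off the cone the two
sides differ by $\mu_1(\eta)H(\xi)$, and $\eta=\xi$ gives $\mu_1=-2\mu$.

Translate the point to $p=0$. The change $p_0\mapsto p_0+m(p)$, with $m$ linear,
adds $2m(p)f_0(\xi,\xi)-2m(\xi)f_0(\xi,p)$ to the part of $H$ linear in $p$. For
$m=\mu|_{p=0}$ that part disappears, so now $\mu|_{p=0}=0$. At $p=0$ and for
$\xi\in N$, the expression
$\partial_\zeta\partial_\eta H=2(\partial_\zeta\mu)(\xi)f_0(\xi,\eta)$ is
symmetric in $\zeta,\eta$. So every null vector is an eigenvector of
$f_0^{-1}\partial\mu$, whence $\partial\mu=\gamma f_0$. As $H$ is quadratic in
$p$, it has the stated form, and $\gamma\ne0$ by nonlinearity.
\end{proof}

\section{The order of symmetries of cotangent coverings}\label{s3}
\begin{proposition}\label{p1}
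Let $\E$ be nonlinear. Every symmetry of $\TE$ has the form
\[
\hat\phi+c\,(0,v)+(0,\psi),
\]
where $\hat\phi$ is the first-order lift of a point symmetry $\phi$ of $\E$, $c$
is a constant, and $\psi$ is a cosymmetry of $\E$. Every cosymmetry has order at
most one or exactly three. Order three can occur only for type~\textup{II}.
\end{proposition}

In particular, $d(\E)$ is the dimension of the space of cosymmetries modulo
those of order at most one, and is invariant under equivalences. The proof rests
on a transport equation for symbols. Its starting point, separating the highest
derivatives, is standard, cf.~\cite{BGG}. For the Laplacian the transport
equation is the conformal Killing equation of~\cite{Eastwood}.

\begin{lemma}\label{l2}
Let $\E$ be nonlinear, $\ell_0=\ell$, $\ell_1=\ell^*$. Let $A\neq0$ be a reduced
operator of order $k$ on $\TE$ such that $\ell_j\circ A-A'\circ\ell_i$ has order
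at most $k$ for some operator $A'$ and some $i,j$. Put $\epsilon=j-i$. Then the
symbol $P$ of $A$ depends only on $x,u,p,\xi$, and for all $\xi,\eta\in N$
\begin{gather}
f^{rs}\xi_r\,(P_{x^s}+p_sP_u)=0,\label{T0}\\
2f(\xi,\eta)\,\partial_\eta P-f_\eta(\xi,\xi)\,\eta\cdot P_\xi
+2\epsilon\bigl(f_\eta(\xi,\eta)-f_\xi(\eta,\eta)\bigr)P=0.\label{T}
\end{gather}
Moreover, $k=3\epsilon$ for type \textup{II}, and $k=0$ for types \textup{I} and
\textup{III}.
\end{lemma}
\begin{proof}
The operators $A$ and $A'$ have the same principal symbol. So the symbol of
order $k+1$ of $[\ell_i,A]+(\ell_j-\ell_i)\circ A$ is divisible by $H$. Thus on
$N$
\begin{equation}\label{tr}
2f^{rs}\xi_rD_sP-D_s(H)\,P_{\xi_s}+2\epsilon\,(D_sf^{rs}-\omega^r)\xi_r\,P=0.
\end{equation}
Suppose that the coefficients of $P$ have order $m\ge0$ in $v$, and put
$P'=\sum_{|I|=m}(\partial P/\partial v_I)\eta^I$. The terms of order $m+1$
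in~\eqref{tr} give $f(\xi,\eta)P'(\xi,\eta)=0$ on $N\times N$. Hence $P'=0$, a
contradiction. The same argument excludes order $m\ge2$ in $u$. Now~\eqref{tr}
is affine in $u_{rs}$. Its free term is~\eqref{T0}, and its linear part at
$u_{rs}=\eta_r\eta_s$ is~\eqref{T}.

Putting $\eta=\xi$ in~\eqref{T} gives $kf_\xi(\xi,\xi)P=0$. So $k=0$ for type I.

For the other types the last term of~\eqref{T} equals
$-3\epsilon f_\xi(\eta,\eta)P$, by~\eqref{kil}. Let $\eta=\xi+t\zeta+\dots$ be a
curve in $N$, where $\zeta\perp\xi$ is arbitrary. Modulo $t^2$ we have
$f(\xi,\eta)=0$ and $f_\eta(\xi,\xi)=-f_\xi(\eta,\eta)=tf_\zeta(\xi,\xi)$. Hence
$(3\epsilon-k)f_\zeta(\xi,\xi)P=0$, and $k=3\epsilon$ for type II.

For type III, move a point where $P\neq0$ to $p=0$ as in Lemma~\ref{l1}.
By~\eqref{mu}, Equation~\eqref{T} becomes
\[
\bigl(\partial_\eta-\mu(\xi)\,\eta\cdot\partial/\partial\xi
-3\epsilon\mu(\eta)\bigr)P=0.
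\]
By linearity this holds for all $\eta$. These operators are tangent to $H=0$,
and the commutator of two of them at $p=0$ gives
$\gamma\bigl(f(\xi,\eta)\zeta-f(\xi,\zeta)\eta\bigr)\cdot P_\xi=0$. For
$\zeta=\xi$ we obtain $kP=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
Let $(\phi,\psi)$ satisfy~\eqref{def}.

\emph{Step 1: $\phi$ does not depend on $v$.} Otherwise its $v$-linearization
satisfies Lemma~\ref{l2} with $\epsilon=-1$. This is impossible for type II. For
types I and III it gives $\phi=a(x,u,p)v+\phi_0$, where $\phi_0$ is a function
on $\E$. We must show that $a=0$.

Replace $v$ by $v+tw$, where $w$ is a second variable subject to $\ell^*(w)=0$.
The coefficient of $t^2$ in~\eqref{def} is
\begin{equation}\label{quad}
\ell^*(\Psi)+B_w(aw)=0,
\end{equation}
where $\Psi$ is a quadratic form in the $w_I$. Assign to $w_Iw_J$ the degree
$|I|+|J|$ and the symbol $\frac12(\xi^I\eta^J+\xi^J\eta^I)$ on $N\times N$. The
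operator $\ell^*$ multiplies the leading symbol by $2f(\xi,\eta)$. The
expression $B_w(aw)$ has degree at most three, and its symbol of degree three is
the symmetrization of
\[
a\bigl(f_\xi(\eta,\eta)+2f_\xi(\xi,\eta)-f_\eta(\xi,\xi)\bigr).
\]
Therefore $\Psi=\beta^iww_i+\beta^0w^2$. At $\eta=\xi$ the terms of degree three
in~\eqref{quad} give $af_\xi(\xi,\xi)=0$. So $a=0$ for type I.

For type III the terms of degree three give
$f(\xi,\eta)(\beta-a\mu)(\xi+\eta)=0$, so $\beta=a\mu$. Work at $p=0$ as in
Lemma~\ref{l1}. There $\beta$, $\omega$ and all $f_\eta$ vanish, and
$D_j\beta^i=a\gamma f^{il}u_{lj}$. By~\eqref{kil},
$\ell^*=\Box-2\omega^kD_k-\frac32K^{kl}u_{kl}$ with
$K^{kl}=\partial\omega^k/\partial p_l$. Hence at our point
\[
B_w(\chi)=-2K^{kl}w_kD_l\chi-3K^{kl}wD_kD_l\chi .
\]
Put $M=u_{ij}f^{ik}f^{jl}\xi_k\xi_l$. For $\xi\in N$ and $F=0$ we have
$K^{kl}\xi_k\xi_l=2\gamma M$. At $\eta=\xi$ the symbols of degree two of the two
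terms of~\eqref{quad} are thus $4a\gamma M$ and $-10a\gamma M$. Since
$\gamma M\not\equiv0$, we get $a=0$.

\emph{Step 2: $\phi$ is a point symmetry.} Suppose $\phi$ has order $k\ge2$.
Linearize $\ell(\phi)=0$ in $u$. The variation of the coefficients of $\ell$
contributes an operator of order at most $2\le k$. So Lemma~\ref{l2} applies
with $\epsilon=0$ and gives $k=0$, a contradiction. Thus $\phi=\phi(x,u,p)$.
With upper indices denoting derivatives in $p$,
\[
\ell(\phi)=D_k(\phi^kF)+f^{ij}\phi^{kl}u_{ik}u_{jl}-F\phi^{kl}u_{kl}
+(\text{terms affine in }u_{ij}).
\]
Polarizing the quadratic part on the hyperplane $F=0$ gives
$f(\xi,\eta)\phi^{kl}\xi_k\eta_l=0$ on $N\times N$. So $\phi^{kl}=0$, and
$\ell(\phi)=D_k(\phi^kF)+\nu(x,u,p)F$ identically. The pair
$\hat\phi=(\phi,\phi^kv_k-\nu v)$ changes $vF$ by the divergence
$D_k(\phi^kvF)$, so it is a symmetry of $\TE$. Subtracting it, we may assume
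that $\phi=0$ and $\ell^*(\psi)=0$.

\emph{Step 3.} If $\psi$ depends on $v$, then Lemma~\ref{l2} with $\epsilon=0$
shows that $\psi=c(x,u,p)v+\psi_0$, with $\psi_0$ a function on $\E$.
By~\eqref{T} and~\eqref{T0}, $c$ is constant. Hence $\psi_0$ is a cosymmetry. If
its order $k$ is at least two, its $u$-linearization satisfies Lemma~\ref{l2}
with $\epsilon=1$, because $B_{\psi_0}$ has order at most two. So $\E$ is of
type II and $k=3$.
\end{proof}

\section{Cosymmetries of the third order}\label{s4}
In this section $\E$ is linearly degenerate. For $k=3$ and $\epsilon=1$,
Equation~\eqref{T} reads $T_\eta P=0$, where
\[
T_\eta=2f(\xi,\eta)\,\partial_\eta
-\bigl(f_\eta(\xi,\xi)\,\eta+f_\xi(\eta,\eta)\,\xi\bigr)\cdot\partial/\partial\xi
\]
is a vector field tangent to $H=0$. Let $\cP$ be the space of cubic forms
$P(p,\xi)$, taken modulo $H$, with $T_\eta P=0$ for all $\xi,\eta\in N$. Let
$\cL$ be the analogous space of linear forms, regarded as $1$-forms on the
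$p$-space. Cubes of elements of $\cL$ lie in $\cP$. The equations express all
$p$-derivatives of a solution linearly in terms of the solution. So solutions
continue analytically and are determined by their value at one point, and we may
work near a generic point.

For a function $\rho$ we write $\rho^k=\partial\rho/\partial p_k$ and
$\rho^{kl}=\partial^2\rho/\partial p_k\partial p_l$. The corresponding linear
and bilinear forms are denoted by $\rho'$ and $\rho''$.

\begin{lemma}\label{l3}
The space $\cL$ consists of the forms $d\rho$, $\rho=\rho(p)$, such that for all
$\xi,\eta\in\C^n$
\begin{equation}\label{star}
f_\eta(\xi,\xi)\rho'(\eta)+f_\xi(\eta,\eta)\rho'(\xi)+H(\xi)\rho''(\eta,\eta)
+H(\eta)\rho''(\xi,\xi)-2f(\xi,\eta)\rho''(\xi,\eta)=0.
\end{equation}
For every such $\rho$ the function
\begin{equation}\label{psi}
\psi_\rho=\rho^i\rho^j\rho^k\,u_{ijk}+\tfrac32\,\rho^i\rho^k\rho^{jl}\,u_{ij}u_{kl}
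\end{equation}
is a cosymmetry of $\E$ with symbol $\rho'(\xi)^3$.
\end{lemma}
\begin{proof}
For $L\in\cL$ the equation $T_\eta L=0$ shows that $(\partial_\eta L)(\xi)$ is
symmetric, so $L=d\rho$. The equation then becomes~\eqref{star} for null
$\xi,\eta$. By~\eqref{kil}, the left-hand side of~\eqref{star} is unchanged
under $\eta\mapsto\eta+t\xi$. It is also symmetric and biquadratic, so it
depends only on $\xi\wedge\eta$. A generic plane is spanned by null vectors, and
the first claim follows.

Replacing $\eta_i\eta_j$ by $u_{ij}$ in~\eqref{star} gives
\begin{equation}\label{I}
D_k(\rho^kf^{ij})\xi_i\xi_j+\omega^i\xi_i\,\rho'(\xi)
-2f^{ij}\xi_iD_j(\rho^k)\xi_k=-F\rho''(\xi,\xi).
\end{equation}
Replacing also $\xi_i\xi_j$ by $u_{ij}$ gives
$f^{ij}\rho^{kl}u_{ik}u_{jl}=F\rho^{kl}u_{kl}+\omega^l\rho^ku_{kl}$, that is,
\begin{equation}\label{II}
\Box\rho=D_k(\rho^kF).
\end{equation}
Put $q_i=D_i\rho$, $Y=\rho^kD_k$ and
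\[
J^i=f^{ij}q_j\,Y\rho-\tfrac12\rho^if(q,q)-\rho^iF\,Y\rho .
\]
By~\eqref{kil}, $D_if^{ij}=-\frac12\omega^j$. In $D_iJ^i$ the terms
$\pm f^{ij}q_j\rho^kD_iq_k$ cancel, and $\Box\rho\,Y\rho$ cancels against
$D_i(\rho^iF)\,Y\rho$ by~\eqref{II}. What remains is $-FY^2\rho$ together with
$-\frac12$ times the left-hand side of~\eqref{I} at $\xi=q$. Hence
\begin{equation}\label{cl}
D_iJ^i=-\bigl(Y^2\rho-\tfrac12\rho''(q,q)\bigr)F .
\end{equation}
The factor in brackets is the generating function of a conservation law, so it
is a cosymmetry. Expanding it gives~\eqref{psi}.
\end{proof}

\begin{lemma}\label{l4}
Let $n=3$, and let $\nabla$ be the Levi-Civita connection, with Christoffel map
$\Gamma$, of the metric
\[
g=\frac{f^{ij}\,dp_i\,dp_j}{\det f}.
\]
Then for $\xi,\eta\in N$
\begin{equation}\label{Gam}
2f(\xi,\eta)\Gamma(\xi,\eta)=f_\eta(\xi,\xi)\,\eta+f_\xi(\eta,\eta)\,\xi .
\end{equation}
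Thus $T_\eta=2f(\xi,\eta)\nabla_\eta$, and $\cL$, $\cP$ consist of the parallel
forms. If $g$ is flat, then $\dim\cL=3$ and $\dim\cP=7$. Otherwise, at a generic
point all elements of $\cP$ are multiples of one cube.
\end{lemma}
\begin{proof}
It suffices to prove that the vector
\[
H(\xi)\Gamma(\eta,\eta)+H(\eta)\Gamma(\xi,\xi)-2f(\xi,\eta)\Gamma(\xi,\eta)
+f_\eta(\xi,\xi)\eta+f_\xi(\eta,\eta)\xi
\]
vanishes for all $\xi,\eta$. It depends only on $\xi\wedge\eta$, so we may take
$\xi=e_1$, $\eta=e_2$ in a basis orthonormal for $f$ at the given point. Write
$\partial_k=\partial/\partial p_k$ and suspend the summation convention.
By~\eqref{kil}, $\partial_kf^{kk}=0$, and the $k$th component of
$\Gamma(e_i,e_i)$ is
\[
-\partial_kf^{ii}-\delta_{ik}\tau_i+\tfrac12\tau_k,\qquad
\tau_k=\partial_k\log\det f=\sum_j\partial_kf^{jj}.
\]
Hence
$\Gamma(e_1,e_1)+\Gamma(e_2,e_2)=-(\partial_1f^{22})e_1-(\partial_2f^{11})e_2$,
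as required.

Linear forms and cubic forms modulo $H$ are the irreducible modules over
$\mathfrak{so}_3\cong\mathfrak{sl}_2$ of dimensions $3$ and $7$. A nonzero
curvature operator has a one-dimensional kernel in each of them. The second
kernel is spanned by the cube of an element of the first, and it contains the
values of all parallel cubic forms.
\end{proof}

\begin{lemma}\label{l5}
Let $\E$ be of type \textup{II} and $\cP\ne0$. Then $\cP$ is spanned by cubes of
elements of $\cL$, and one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $\dim\cL=\dim\cP=1$;
\item[\textup{(b)}] $n=3$, $g$ is flat and $\dim\cL=3$;
\item[\textup{(c)}] $n=4$, $\dim\cL=2$, and the common kernel of $\cL$ is an
isotropic plane.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that at generic points all elements of $\cP$ are multiples of one cube.
Write a nonzero element as $L^3$. Then $T_\eta L=0$, and any other element
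$c(p)L^3$ has $\partial_\eta c=0$. This is case (a). Together with
Lemma~\ref{l4}, it settles $n=3$.

Let $n\ge4$. Hyperplane sections of the quadric $\mathbb PN$ are reduced. So for
independent $L,L'$ the form $L^3+L'^3$ has a simple zero on $\mathbb PN$ and is
not a cube modulo $H$. Therefore (a) holds whenever all elements of $\cP$ are
cubes.

On an isotropic plane $\Pi$ with area form $[\,,]$ we have
$f_\eta(\xi,\xi)=[\eta,\xi]\,m(\xi)$, where $m$ is a linear form on $\Pi$. Call
$\Pi$ \emph{active} if $m\ne0$. For $\xi\in N$ the null vectors in $\xi^\perp$
span $\xi^\perp$, so every regular $\xi$ lies in an active plane. For
$\xi,\eta\in\Pi$ the equation $T_\eta P=0$ reads
$m(\xi)\,\eta\cdot P_\xi=3m(\eta)P$. Thus \emph{on an active plane $P$ is a
multiple of $m^3$}.

For $n\ge5$ the lines on $\mathbb PN$ form an irreducible family, so a generic
line is active. By Klein's theorem the reduced zero divisor of $P$ is cut out by
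a form of some degree $j$. By Kleiman's transversality theorem a generic line
meets it in $j$ distinct points (see \cite[Ex.~II.6.5, Th.~III.10.8]{Hart}).
Hence $j=1$ and $P$ is a cube.

For $n=4$ write $N=\{\lambda\otimes\sigma:\lambda,\sigma\in\C^2\}$, choosing the
factors so that the generic plane $\lambda=\mathrm{const}$ is active. The forms
$m$ depend polynomially on $\lambda$. Removing their common factor, we get an
irreducible polynomial $m_0(\lambda,\sigma)$ of some bidegree $(j,1)$. Every
$P\in\cP$ has bidegree $(3,3)$ and equals $m_0^3\,r(\lambda)$. If $j\ge1$, then
$P$ is a cube.

It remains to consider $j=0$ when some $P\in\cP$ is not a cube. Then $r$ has a
simple linear factor $r_1$ and another linear factor $r_2$. Put $L_i=m_0r_i$.
Let $V$ be a generic affine $3$-space in the $p$-space. The restrictions of $f$
and $P$ to $V$ satisfy~\eqref{kil} and $T_\eta P=0$. The form $P|_V$ has a
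simple zero on the null conic, so it is not a cube. By Lemma~\ref{l4}, the
metric $g$ of $V$ is flat. The zeros of $P|_V$ are then parallel null
directions. Hence $L_i|_V$ is a parallel form times a function $h_i$, and for
null $\xi,\eta$ tangent to $V$
\[
\frac{(T_\eta L_i)(\xi)}{2f(\xi,\eta)L_i(\xi)}=\partial_\eta\log h_i .
\]
Three generic null vectors $\xi,\xi',\eta$ span such a $V$, so the left-hand
side does not depend on $\xi$. It is therefore a regular function $\nu_i(\eta)$
of degree one on $N\setminus0$, that is, a $1$-form. This form is closed,
because its restriction to a generic $V$ is closed. After rescaling, $L_1$ and
$L_2$ thus belong to $\cL$. Every element of $\cP$ is a cubic form in $L_1,L_2$,
and $T_\eta P=0$ says that its coefficients are constant. So $L_1,L_2$ span
$\cL$. Both vanish on the isotropic plane $m_0=0$, and we are in case (c).
\end{proof}

We now solve~\eqref{star}. Let $\vartheta_A,\bar\vartheta_A$, $A=0,\dots,n$, be
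anticommuting variables, and regard $\R$ as a form of bidegree $(2,2)$ in them.
The coefficients of $\R\,(X^A\vartheta_A)(X^B\bar\vartheta_B)$ are quadratic
forms in $X\in\C^{n+1}$. They generate a homogeneous ideal $\mathcal I$ and
define a scheme $Z\subset\mathbb P^n$. The points of $Z$ are the hyperplanes
$X\cdot\hat p=0$ all of whose lines belong to the complex.

\begin{lemma}\label{l6}
Let $\E$ be of type \textup{II}. Then $Z$ is finite. Place it in an affine chart
$X\cdot\hat p^{\,0}=1$, with $\hat p^{\,0}$ generic. The formula
\begin{equation}\label{log}
\rho_\delta=\delta\bigl(\log(X\cdot\hat p)\bigr)
\end{equation}
defines an isomorphism $\delta\mapsto d\rho_\delta$ from the space of linear
functionals $\delta$ on $\mathcal O(Z)$ with $\delta(1)=0$ onto $\cL$. In
particular, $\dim\cL=\max(l-1,0)$, where $l$ is the length of $Z$.
\end{lemma}
\begin{proof}
Extend $\rho$ to a homogeneous function of degree zero of $(p_0,\dots,p_n)$. Put
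\[
\mathsf d=\vartheta_A\frac{\partial}{\partial p_A},\qquad
\iota=p_A\frac{\partial}{\partial\vartheta_A},\qquad
\mathsf s=\vartheta_A\frac{\partial}{\partial\bar\vartheta_A},
\]
and define $\bar{\mathsf d}$, $\bar\iota$ similarly with $\bar\vartheta$. Let
$S=\R\,\mathsf d\bar{\mathsf d}\rho$. Then
$\mathsf dS=\bar{\mathsf d}S=\mathsf sS=0$, the last by the Bianchi identity
$\mathsf s\R=0$. We claim that~\eqref{star} is equivalent to $S=0$.

Up to a constant factor, the value of $S$ on two copies of a triple
$(\xi_0,\xi_1,\xi_2)$ is
\[
\sum_{i,j\in\mathbb Z/3}\rho''(\xi_i,\xi_j)\,
\R(\xi_{i+1}\wedge\xi_{i+2},\,\xi_{j+1}\wedge\xi_{j+2}).
\]
We have $\rho''(\hat p,\cdot)=-\rho'$, $\rho'(\hat p)=0$ and
$f_\eta(\xi,\xi)=2\R(\eta\wedge\xi,\hat p\wedge\xi)$. So for the triple
$(\hat p,\xi,\eta)$ this value is the left-hand side of~\eqref{star}. Since
$[\mathsf s,\iota]=-\bar\iota$ and $[\mathsf s,\bar\iota]=0$, the form
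$\iota\bar\iota S$ satisfies the Bianchi identity. It is thus an algebraic
curvature tensor, determined by its sectional values. Hence~\eqref{star} is
equivalent to $\iota\bar\iota S=0$.

Assume that $\iota\bar\iota S=0$. The anticommutator $\{\mathsf d,\iota\}$
multiplies a form by the sum of its degrees in $p$ and in $\vartheta$, and
$\{\mathsf d,\bar\iota\}=\mathsf s$. So $\mathsf d\bar\iota S=0$ and
$2\bar\iota S=\{\mathsf d,\iota\}\bar\iota S=0$. Then
$S=\{\bar{\mathsf d},\bar\iota\}S=0$, which proves the claim. Thus~\eqref{star}
is the system with constant coefficients
\[
Q(\partial/\partial\hat p)\,\rho=0,\qquad Q\in\mathcal I .
\]

For any finite subscheme of $Z$, the functions~\eqref{log} have degree zero and
solve this system. Their derivatives at $\hat p^{\,0}$ are
\begin{equation}\label{der}
\partial^I\rho_\delta(\hat p^{\,0})=(-1)^{|I|-1}(|I|-1)!\,\delta(X^I),\qquad|I|\ge1,
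\end{equation}
so $\delta\mapsto d\rho_\delta$ is injective. As $\dim\cL\le3$, the scheme $Z$
is finite. Conversely, given a solution $\rho$, define a functional $\delta$ on
$\C[X]$ by~\eqref{der} and $\delta(1)=0$. It vanishes on $\mathcal I$. By
Euler's identity for $\partial^I\rho$, it also vanishes on the ideal generated
by $X\cdot\hat p^{\,0}-1$. So it descends to $\mathcal O(Z)$, and
$d\rho=d\rho_\delta$.
\end{proof}

\section{Equations with higher symmetries}\label{s5}
\begin{proposition}\label{p2}
Let $\E$ be a nonlinear equation of the form~\eqref{main}.

\textup{1)} The cotangent covering $\TE$ has higher symmetries if and only if
$\E$ is equivalent over $\C$ to one of the equations
\begin{align}
a^{rs}u_{rs}+(b^j+c^{ij}u_i)\,u_{1j}&=0,\label{A}\\
a^{rs}(u_1u_{rs}-u_ru_{1s})+(b^j+c^{ij}u_i)\,u_{1j}&=0.\label{B}
\end{align}
Here $2\le r,s\le n$, $1\le i,j\le n$, and $a^{rs}=a^{sr}$, $b^j$,
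$c^{ij}=-c^{ji}$ are constants. A higher symmetry is $(0,u_{111})$
for~\eqref{A}, and $\bigl(0,\,u_{111}u_1^{-3}-\frac32u_{11}^2u_1^{-4}\bigr)$
for~\eqref{B}.

\textup{2)} For types \textup{I} and \textup{III}, $d(\E)=0$. For type
\textup{II}, the length $l$ of $Z$ is at most four and
\[
d(\E)=\begin{cases}
0,&l\le1,\\
1,&l=2,\\
10,&l=3\quad\text{\textup{(}possible only for $n=4$\textup{)}},\\
7,&l=4\quad\text{\textup{(}possible only for $n=3$\textup{)}}.
\end{cases}
\]

\textup{3)} Modulo symmetries of order at most one, all symmetries of $\TE$ are
spanned by the pairs $(0,\psi_\rho)$, with $\psi_\rho$ given by~\eqref{psi}.
Here $\rho$ runs over the functions~\eqref{log}. For $l=3$ one adds to their
span the function $\rho_3$ defined in~\eqref{rho3} below.
\end{proposition}
\begin{proof}
By Proposition~\ref{p1} and Lemma~\ref{l2}, $d(\E)=0$ unless $\E$ is of type II.
For type II, $d(\E)$ is the dimension of the space of symbols of third-order
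cosymmetries. Such a symbol $P$ lies in $\cP$ for each fixed $(x,u)$ and
satisfies~\eqref{T0}. By Lemmas~\ref{l3}, \ref{l5} and~\ref{l6}, $d(\E)>0$ if
and only if $\cL\ne0$, that is, $l\ge2$.

1) If $l\ge2$, then $Z$ contains two distinct points or a double point. After a
linear change, \eqref{log} gives $\rho=\log p_1$ or $\rho=p_1$. It suffices to
test~\eqref{star} on pairs with $\xi_1=0$, since every plane has such a basis.
For these pairs it reads $\eta_1\,\partial_\eta\bigl(\rho^1H(\xi)\bigr)=0$. So
\eqref{star} holds for $\rho=p_1$ exactly when $f^{rs}=a^{rs}$, and for
$\rho=\log p_1$ exactly when $f^{rs}=p_1a^{rs}$, for all $r,s\ge2$. Subtract
from $H$ the form $a^{rs}\xi_r\xi_s$, respectively
$a^{rs}(p_1\xi_r-p_r\xi_1)\xi_s$. The remainder is $\xi_1G(\xi)$, where $G$ is a
$1$-form with $(\partial_\xi G)(\xi)=0$. This is the Killing equation in flat
space, so $G=(b^j+c^{ij}p_i)\xi_j$. Conversely, \eqref{A} and~\eqref{B} are
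linearly degenerate and satisfy these conditions, so Lemma~\ref{l3} applies.

2) and 3) We go through the cases of Lemma~\ref{l5}, in which $l=2$, $4$ and $3$
respectively. For a function $c(x,u)$, let $\pi$ be the vector with components
$\pi_j=c_{x^j}+p_jc_u$. Note that $\partial_\eta\pi=c_u\eta$, and that $\pi$
vanishes for all $p$ only if $dc=0$.

\emph{Case} (a). Here $P=c(x,u)L^3$, and~\eqref{T0} gives $\pi=0$. So $d(\E)=1$.

\emph{Case} (b). Let $\theta(p)$ be a generic parallel null vector field, so
that $\theta$ is regular. The function $c=P(\theta)$ depends only on $x,u$,
and~\eqref{T0} gives $\pi\perp\theta$. Fix $(x,u)$ and suppose that
$\pi\not\equiv0$.

If $\pi$ is proportional to $\theta$ for all $p$, differentiate $f(\pi,\pi)=0$
along $\zeta\perp\pi$. This gives $f_\zeta(\pi,\pi)=0$, contrary to regularity.
Otherwise $\theta$ and $\pi$ span $\theta^\perp$ at a generic point. The form
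$g(\theta,\cdot)=d\rho$ is parallel. Differentiating $\rho'(\pi)=0$ along
$\theta$ gives $\rho''(\theta,\pi)=0$. Differentiating $\rho'(\theta)=0$ along
$\pi$ then gives $f(\theta,\partial_\pi\theta)=0$, whence
$f_\pi(\theta,\theta)=0$. Together with $f_\theta(\theta,\theta)=0$, this again
contradicts regularity. So $P$ does not depend on $x,u$, and $d(\E)=7$.

\emph{Case} (c). A scheme of length three lies in a plane. By~\eqref{log}, after
a linear change $\cL$ has a basis $L_j=d\rho_j$, $j=1,2$, with $\rho_j$
depending only on $p_1,p_2$. The vectors $e_3,e_4$ span an isotropic plane, so
the forms $K_r=f(e_r,\cdot)$, $r=3,4$, are combinations of $dp_1,dp_2$. Replace
$\xi$ by $\xi+te_r$ in~\eqref{star}. By~\eqref{kil}, the coefficient of $t$ is
\[
2\,\partial_\eta\bigl(K_r(\xi)L_j(\eta)-K_r(\eta)L_j(\xi)\bigr)=0.
\]
So each $K_r\wedge L_j$ is a constant multiple of $dp_1\wedge dp_2$. Changing
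the basis of $\cL$, we obtain $K_3=hL_1$ and $K_4=hL_2$ for a function $h\ne0$.

Now let $\lambda$ be a generic number, and let $\Pi_\lambda(p)$ be the active
plane on which $L_2=\lambda L_1$. It contains $\zeta=e_4-\lambda e_3$, since
$f(\zeta,\cdot)=h(L_2-\lambda L_1)$ and $\Pi_\lambda^\perp=\Pi_\lambda$. On this
plane $P=cL_1^3$, where $c(\lambda,x,u)$ is a polynomial of degree at most three
in $\lambda$. By~\eqref{T0}, $\pi\in\Pi_\lambda$. So $\xi=\pi+t\zeta$ is null
for all $p$, and differentiation along $\eta\in\Pi_\lambda$ gives
$f_\eta(\xi,\xi)=0$. As $\Pi_\lambda$ is active, $\pi$ and $\zeta$ cannot span
it. Hence $\pi$ is proportional to $\zeta$, which means that
\[
c_u=c_{x^1}=c_{x^2}=0,\qquad c_{x^3}=-\lambda c_{x^4}.
\]
It follows that $\partial_{x^4}^jc$ has degree at most $3-j$ in $\lambda$. So
$c$ is a polynomial of total degree at most three in $\lambda$ and
$x^4-\lambda x^3$. Thus $P$ is a cubic form with constant coefficients in $L_1$,
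$L_2$ and $x^4L_1-x^3L_2$, and $d(\E)\le10$.

To see that all these symbols occur, put
\begin{equation}\label{rho3}
\rho_3=x^4\rho_1-x^3\rho_2 .
\end{equation}
For $\rho=\rho_3$, the explicit dependence on $x$ adds
$-2\bigl(K_4(\xi)L_1(\xi)-K_3(\xi)L_2(\xi)\bigr)=0$ to the left-hand side
of~\eqref{I}. To the left-hand side of~\eqref{II} it adds
\[
2\bigl(K_4(D\rho_1)-K_3(D\rho_2)\bigr)
=2h\,(\rho_2^i\rho_1^j-\rho_1^i\rho_2^j)\,u_{ij}=0 .
\]
So \eqref{I} and~\eqref{II} hold for every linear combination $\rho$ of
$\rho_1,\rho_2,\rho_3$. These two identities were all that we used to
derive~\eqref{cl}. The factor in~\eqref{cl} still equals~\eqref{psi}, because
$\rho^3=\rho^4=0$. The symbols $\rho'(\xi)^3$ span the ten-dimensional space
found above, so $d(\E)=10$.
\end{proof}

Following~\cite{FM}, we call an equation with $n=3$ \emph{Lax-integrable} if it
is the compatibility condition of a system
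\[
w_{x^2}=a(p,\lambda)\,w_{x^1},\qquad w_{x^3}=b(p,\lambda)\,w_{x^1},
\]
where $(a,b)$ depends essentially on the parameter $\lambda\in\C$.

\begin{proposition}\label{p3}
For a nonlinear equation~\eqref{main} with $n=3$ the following are equivalent:
\textup{(i)}~$d(\E)\ge2$; \textup{(ii)}~$d(\E)=7$; \textup{(iii)}~$\E$ is
linearly degenerate and $g$ is flat; \textup{(iv)}~$\E$ is Lax-integrable.
\end{proposition}
\begin{proof}
Under (iii), Lemmas~\ref{l3} and~\ref{l4} give third-order cosymmetries, so $\E$
is of type II. Hence (i)--(iii) are equivalent by Lemma~\ref{l5} and
Proposition~\ref{p2}.

A Lax pair is a family of forms $\theta=\theta_i(p,\lambda)\,dx^i$, with
direction depending on $\lambda$, whose Frobenius condition is a nonzero
multiple of $F$. Putting $u_{ij}=\eta_i\eta_j$, we write this as
\begin{equation}\label{fro}
\det(\theta,\eta,\partial_\eta\theta)=hH(\eta)\quad\text{for all }\eta,\qquad h\ne0.
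\end{equation}

Assume (iii), and let $\theta$ run over the regular parallel null fields. For
$\eta\in N$, the vector $\partial_\eta\theta=-\Gamma(\theta,\eta)$ is a
combination of $\theta$ and $\eta$, by~\eqref{Gam}. So the determinant is a
multiple $hH(\eta)$. Take $\zeta\perp\theta$ with $f_\zeta(\theta,\theta)\ne0$.
Then $\partial_\zeta\theta$ does not lie in
$\theta^\perp=\langle\theta,\zeta\rangle$, so $h\ne0$. This proves (iv).

Assume (iv). Putting $\eta=\theta$ in~\eqref{fro} shows that $\theta$ is null
(a special case of a theorem of~\cite{CK}). Differentiating~\eqref{fro} with
respect to $\eta$ at $\eta=\theta$ gives
$\det(\theta,\zeta,\partial_\theta\theta)=2hf(\theta,\zeta)$ for all $\zeta$.
For $\zeta=\partial_\theta\theta$ we get $f(\theta,\partial_\theta\theta)=0$,
that is, $f_\theta(\theta,\theta)=0$. Since $\theta$ takes infinitely many null
directions, $\E$ is linearly degenerate. For generic $\eta\in N$, \eqref{Gam}
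and~\eqref{fro} show that $\nabla_\eta\theta\in\langle\theta,\eta\rangle$. Also
$\nabla_\eta\theta\perp\theta$ and $f(\theta,\eta)\ne0$, so $\nabla_\eta\theta$
is proportional to $\theta$. Every curvature operator therefore preserves
infinitely many null directions. A nonzero element of $\mathfrak{so}_3$
preserves at most two, so $g$ is flat.
\end{proof}

We return to the equations of~\cite{BKMV}. The condition $\det f\ne0$ means
$\kappa\ne0$ in~\eqref{f1} and $\alpha\beta\ne0$ in~\eqref{f3}.

\begin{proposition}\label{p4}
\textup{1)} The cotangent coverings of \eqref{f1} with $\kappa\ne0$,
of~\eqref{f2}, and of \eqref{f3} with $\alpha\beta\ne0$ have higher symmetries
if and only if $\kappa=-1$, respectively $\alpha+\beta=1$. These are exactly the
Lax-integrable cases.

\textup{2)} The cotangent coverings of \eqref{e1}--\eqref{e5} have no symmetries
of order greater than three. We have $d(\E)=7$ for \eqref{e1}--\eqref{e4} and
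$d(\E)=10$ for~\eqref{e5}. Modulo symmetries of order at most one, all
symmetries are spanned by $(0,\psi_\rho)$, where $\rho$ is a linear combination
of the following functions:
\[
\begin{array}{llll}
\eqref{e1}\colon\quad & u_x, & \log u_y, & u_t-\tfrac12u_x^2;\\[2pt]
\eqref{e2}\colon & u_y+\tfrac12u_x^2,\quad & u_x, & u_t+u_xu_y+\tfrac13u_x^3;\\[2pt]
\eqref{e3}\colon & \log u_t, & \log u_x,\quad & \log u_y;\\[2pt]
\eqref{e4}\colon & \log u_y, & u_t, & u_x/u_y;\\[2pt]
\eqref{e5}\colon & \log u_y, & u_x, & z\log u_y-t\,u_x.
\end{array}
\]
\end{proposition}
\begin{proof}
Take $F$ to be the left-hand side minus the right-hand side. For
\eqref{f1}--\eqref{f3}, the form $f_\xi(\xi,\xi)$ equals
\[
-(\kappa+1)\xi_x^2\xi_y,\qquad-(\kappa+1)\xi_x^2(p_x\xi_x+\xi_y),\qquad
(1-\alpha-\beta)\xi_t\xi_x\xi_y .
\]
A nonzero product of linear forms does not vanish on $N$. So outside the stated
values of the parameters the equations are of type I. They then have $d(\E)=0$
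and are not Lax-integrable. At the stated values we obtain
\eqref{e1}--\eqref{e3}.

Equations \eqref{e1}--\eqref{e5} satisfy~\eqref{kil}. For generic $\xi\in N$ the
linear form $\zeta\mapsto f_\zeta(\xi,\xi)$ is nonzero. It vanishes at $\zeta=p$
for~\eqref{e3} and at $\zeta=e_t$ for the other equations, while $f(\xi,\zeta)$
does not. So all five equations are of type II.

Denote the functions in a row of the table by $\rho_1,\rho_2,\rho_3$. Up to a
constant factor, $g$ equals $d\rho_1^2+d\rho_2\,d\rho_3$ for~\eqref{e1} and
$d\rho_1^2-d\rho_2\,d\rho_3$ for~\eqref{e2} and~\eqref{e4}. For~\eqref{e3} it
equals
$d\rho_2\,d\rho_3-\alpha\,d\rho_1\,d\rho_3-(1-\alpha)\,d\rho_1\,d\rho_2$. These
metrics are flat, with flat coordinates $\rho_j$, so Propositions~\ref{p2}
and~\ref{p3} apply.

Equation~\eqref{e5} has the form~\eqref{A} with $x^1=x$ and the form~\eqref{B}
with $x^1=y$. So $dp_x$ and $d\log p_y$ lie in $\cL$, and we are in case (c).
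Here $K_t=\frac12p_y\,d\log p_y$ and $K_z=\frac12p_y\,dp_x$, so~\eqref{rho3}
gives the third function.
\end{proof}

\section{Concluding remarks}
\begin{remark}
The numbers found by computer in~\cite{BKMV} are thus the final ones, and the
five systems have no infinite hierarchy of local symmetries of growing order.
Formula~\eqref{psi} reproduces the expressions listed there. For example,
$\rho=u_t-\frac12u_x^2$ gives their $\phi_{10}$ for~\eqref{e1}, and
$\rho=z\log u_y-tu_x$ gives $\frac12\phi_{19}$ for~\eqref{e5}.
\end{remark}

\begin{remark}
Outside the families \eqref{f1}--\eqref{f3}, a higher symmetry does not imply
Lax-integrability. The equation
\[
u_{yy}=u_xu_{tx}-u_tu_{xx},
\]
of Segre type $[(114)]$ in~\cite{FM}, is of type II and has the form~\eqref{A}.
So $(0,u_{xxx})$ is a symmetry of its cotangent covering. Its metric is
proportional to $p_x^{-2}dp_y^2-dp_x\,d(p_t/p_x)$. A plane wave
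$h(s)^2dy^2-ds\,dr$ is flat only if $h''=0$, and here $h=1/s$. So $d(\E)=1$ and
the equation is not Lax-integrable. Similarly,
$u_{33}+\dots+u_{nn}=u_1u_{12}-u_2u_{11}$ gives a nonlinear system with a higher
local symmetry in every dimension $n\ge3$.
\end{remark}

\begin{remark}
Conformal flatness of $f^{ij}dp_i\,dp_j$ is known to be necessary, but not
sufficient, for integrability when $n=3$~\cite{BFT,FM}. For linearly degenerate
equations, Proposition~\ref{p3} singles out the metric in this conformal class
whose flatness is also sufficient.
\end{remark}

\begin{remark}
Proposition~\ref{p1} also shows that a nonlinear equation~\eqref{main} itself
has only point symmetries, as expected in~\cite{Vinogradov}. We have not
classified the cosymmetries of order at most one. Nor have we treated degenerate
symbols, which occur for $\kappa=0$ in~\eqref{f1} and for $\alpha\beta=0$
in~\eqref{f3}. Some restriction is needed there, since $\alpha=\beta=0$ gives
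the linear equation $u_{xy}=0$.
\end{remark}

\end{document}
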